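\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\Pp}{\mathfrak P}
\newcommand{\e}{\epsilon}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\disc}{disc}

\begin{document}

\title{Lower bounds for the number of icosahedral fields and icosahedral modular forms.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} Malle's conjecture predicts that there are $X^{1/2+o(1)}$ quintic fields with Galois group $A_5$ and discriminant at most $X$. For each of the two possible signatures we prove that there are at least $X^{22/85-\e}$ such fields for all large $X$, and at least $X^{3/10-\e}$ for arbitrarily large $X$. We also show that there are at least $X^{3/4-\e}$ twist classes of icosahedral newforms of weight one and level at most $X$, and likewise for mod $\ell$ Galois representations of type $A_5$.
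\end{abstract}
\maketitle

\section{Introduction.} \label{intro} Let $K$ be a quintic number field whose Galois closure has group $A_5$; we shall call such a field icosahedral. Its discriminant $\Delta_K$ is a square, so $K$ has either one or five real places. Since $A_5$ embeds in $\PGL_2(\C)$, the field determines a projective Galois representation. If $K$ has one real place, theorems of Tate and of Khare and Wintenberger, cf. \cite{ser}, \cite{kw}, show that this representation comes from a newform of weight one. There are thus two natural ways to count icosahedral fields: {\it (i)} by discriminant, and {\it (ii)} by the least level of an associated newform.
\smallskip

In problem {\it (i)}, Malle's conjecture \cite{mal} predicts $X^{1/2+o(1)}$ fields with $\Delta_K\le X$. For $S_5$ the corresponding prediction is a theorem of Bhargava \cite{bha}, and for $A_4$ the predicted lower bound was proved by Loughran and Paterson \cite{lp}. Much less is known for $A_5$. The best published lower bound that we know of is that of Pierce, Turnage-Butterbaugh and Wood \cite{ptw}, with exponent $59/960=0.061\ldots$; the improvements for $A_n$ in \cite{llt} concern $n\ge 6$. Mestre's pencils \cite{mes}, which have four branch points, can be combined in a routine way with results on squarefree values of binary forms \cite{st} to give the exponent $1/4$. We have not seen this in print, but we regard $1/4$ as the exponent to be beaten.

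In problem {\it (ii)} one expects $X^{1+o(1)}$ fields of level at most $X$. Upper bounds for the number of icosahedral forms are due to Duke \cite{duk} and to Michel and Venkatesh \cite{mv}; see also \cite{bg}. We know of no lower bounds apart from those implied by {\it (i)}.
\smallskip

In this article we improve the lower bounds in both problems. We do not reach the conjectured exponents.

The method is to produce polynomials from the integral points of a quadric in five variables, and to read off the discriminant or the level from the action of the inertia groups on the roots. In problem {\it (i)} the main difficulty is to show that not too many polynomials define the same field. Our polynomials are in Hermite's normal form $x^5+ax^3+bx+c$, cf. \cite{kra}, so each of them gives a rational point on the twist by $K$ of Clebsch's cubic surface. The ramification of $K$ forces the polar values of two such points to be highly divisible. If both points are small these values must vanish, and then the points span a line on the surface. This is impossible, because the twisted surface has no rational line.

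Fields have been distinguished by means of short lattice vectors before, notably in \cite{ev} and \cite{bsw}. Our use of an auxiliary prime is a simple instance of the $p$-adic determinant method of Heath-Brown \cite{hb}.
\medskip

The theorems are stated in section \ref{results} and illustrated in section \ref{exam}. Section \ref{prelim} collects auxiliary statements, including the passage from a field to a newform of controlled level. The proofs occupy sections \ref{main} and \ref{level}. In section \ref{rem} we point out what is missing for a stronger result.
\medskip

\noindent {\bf Notation.} The Galois closure of an icosahedral field $K$ is denoted by $L$, and $\Tr$ means $\Tr_{K/\Q}$. The letters $p$ and $\ell$ denote primes. A prime $p>5$ is at most tamely ramified in $K$. Its exponent in $\Delta_K$ is $2$ if the inertia group has order $2$ or $3$, and $4$ if the order is $5$. The exponents of $2$, $3$ and $5$ in $\Delta_K$ are absolutely bounded.

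For $\beta=a+b\sqrt5\in\Z[\sqrt5]$ we put $\Nm\beta=a^2-5b^2$ and call $\gcd(a,b)$ the content of $\beta$.

The symbols $\e$ and $\eta$ denote small positive numbers, on which implied constants may depend, and $T$ is a large parameter. We write $A\preccurlyeq B$, or $B\succcurlyeq A$, if $A\ll T^{c\eta}B$ for an absolute constant $c$.

The divisor bound is used freely. In particular, a non-zero integer of size $T^{O(1)}$ is the norm of $O(T^{\e})$ elements of $\Z[\sqrt5]$ with coefficients of size $T^{O(1)}$: there are $O(T^\e)$ possible ideals, and each has $O(\log T)$ generators of that size.

\section{Statement of results.} \label{results} For $r\in\{1,5\}$ let $N_r(X)$ be the number of isomorphism classes of icosahedral fields $K$ with $r$ real places and $\Delta_K\le X$.

\begin{thm} \label{t1} Let $r\in\{1,5\}$.
\smallskip

(a) For every $\e>0$ and all large $X$ we have $N_r(X)\gg X^{22/85-\e}$.
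\smallskip

(b) We have
$$
\limsup_{X\to\infty}\frac{\log N_r(X)}{\log X}\ \ge\ \frac{3}{10}~.
$$
Moreover, if Malle's upper bound $N_r(X)\ll X^{1/2+\e}$ holds for every $\e>0$, then $N_r(X)\gg X^{3/10-\e}$ for every $\e>0$ and all large $X$.
\end{thm}

Let $I(X)$ be the number of classes, under twisting by Dirichlet characters, of icosahedral newforms of weight one, arbitrary nebentypus, and level at most $X$.

\begin{thm} \label{t2} For every $\e>0$ and all large $X$ we have $I(X)\gg X^{3/4-\e}$. More precisely, the projective representations of these newforms cut out $\gg X^{3/4-\e}$ different fields.
\end{thm}

\begin{cor} \label{c1} For all large $X$ and every prime $\ell$ there are $\gg X^{3/4-\e}$ odd representations $G_\Q\to\GL_2(\overline\F_\ell)$ with projective image $A_5$ and Serre level at most $X$, no two of which are twists of each other. The implied constant is independent of $\ell$.
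\end{cor}

\noindent {\bf Remarks:} (1) We have $22/85=0.2588\ldots>1/4$. Part (a) and the first assertion of part (b) of Theorem \ref{t1} are unconditional. The latter says that $\sum_K\Delta_K^{-s}$, summed over the icosahedral fields of a given signature, diverges for $s<3/10$.
\smallskip

\noindent (2) Every prime that ramifies in $K$ divides the level of an associated newform. So Theorem \ref{t2} also gives $\gg X^{3/4-\e}$ icosahedral fields for which the product of the ramified primes is at most $X$. The expected exponent for this ordering is again $1$.

\section{Examples.} \label{exam} We give one member of each of the two families of polynomials used below.

\subsection{} In the notation of section \ref{family}, take $s=1$, $\beta=3+\sqrt5$ and $\mu=6-\sqrt5$. Then $\mu^2\beta^3=1032+448\sqrt5$ and $k=57\cdot 8^2$. The resulting field is generated by a root of
$$
x^5-570x^3-438615x+17778528 ~.
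$$
The discriminant of this polynomial is a square whose prime factors are $2$, $3$, $5$, $7$ and $19$. There are exactly two roots modulo $11$ and none modulo $13$, so the Galois group is $A_5$. By Lemma \ref{ram} the field is unramified at $7$, and its inertia groups at $19$ have order $2$.

\subsection{} The trinomial (\ref{tri}) of section \ref{level}, with $u=1$ and $v=2$, is
$$
x^5-55x+88 ~,
$$
of discriminant $2^8\cdot 5^6\cdot 11^4$. It has no root modulo $3$ and exactly two modulo $13$, so it defines an icosahedral field. The decomposition groups at $11$ are cyclic of order $5$. Proposition \ref{lift} and its proof give a newform of weight one whose level has the shape $2^a\cdot 5^b\cdot 11$.

\section{Auxiliary statements.} \label{prelim} We begin with the lifting of projective representations. This is standard, cf. \cite{ser}, \S 6. A detailed account of how the invariants of the reductions mod $\ell$ depend on the local behavior of $L$ is given in \cite{kv}.

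\begin{prop} \label{lift} Let $K$ be an icosahedral field with one real place. For a prime $p>5$ that ramifies in $K$, put $n_p=1$ if the decomposition groups at $p$ are cyclic, and $n_p=2$ otherwise. Then $L$ is cut out by the projective representation of a newform of weight one whose level $N$ satisfies
$$
N\ll\prod_{p>5,\ p\mid\Delta_K}p^{n_p} ~.
$$
For every $\ell$, the field $L$ is also cut out projectively by an odd representation $G_\Q\to\GL_2(\overline\F_\ell)$ whose Serre level divides $N$.
\end{prop}

\begin{proof} Embed $\Gal(L/\Q)$ in $\PGL_2(\C)$. By Tate's theorem, \cite{ser}, \S 6, the restriction to each decomposition group has a linear lift with finite image. Moreover, given such lifts at the ramified primes, there is a global lift $\rho$ which agrees with them on the inertia groups and is unramified at all other primes.

For $p\le 5$ only finitely many local projective representations can occur, and we fix a lift of each. Let $p>5$. Any local lift is scalar on the wild inertia group. Since $p$ is odd, this scalar character of $p$-power order is the restriction of a power of the determinant. After a twist the lift is therefore tame, and its conductor exponent is at most $2$. In the cyclic case we may take the lift $\psi\oplus1$ with $\psi$ a tame character, and the exponent is $1$.

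The representation $\rho$ is irreducible, and it is odd because complex conjugation is non-trivial on $L$. By \cite{kw}, Corollary 10.2, it comes from a newform of weight one. The level is the Artin conductor of $\rho$, cf. \cite{ds}.

Finally, reduce $\rho$ modulo a prime above $\ell$. The elements of the image of $\rho$ that become scalar form a solvable normal subgroup, whose image in $A_5$ is trivial. So the reduction still cuts out $L$ projectively. Conductor exponents away from $\ell$ do not increase under reduction.
\end{proof}

Our supply of polynomials comes from the next lemma. It is a case of the equidistribution of rational points on a smooth quadric in five variables, which follows from the circle method; cf. \cite{bir} and \cite{pey}, \S 5. Recall that such a quadric has points over every $\Q_p$.

\begin{lem} \label{quad} Let $Q$ be an integral quadratic form in five variables which is non-singular modulo $7$ and modulo $11$. Fix a point of the projective quadric $Q=0$ over $\F_7$, a point over $\F_{11}$, and a non-empty open set of real points. Then for large $T$ there are $\gg T^3$ primitive zeros of $Q$ in $[-T,T]^5$ which reduce to the two given points and lie in the given open set.
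\end{lem}

The conditions at $7$ and $11$ will serve to fix the Galois group.

\begin{lem} \label{group} Let $g\in\Z[x]$ be a monic quintic with square discriminant. Suppose that for $p=7$ and $p=11$ the reduction of $g$ mod $p$ is obtained from $x^5-15x+12$ by multiplying the roots by an element of $\F_p^\times$. Then $g$ has Galois group $A_5$.
\end{lem}

\begin{proof} The polynomial $x^5-15x+12$ has discriminant $-2^9\cdot3^4\cdot5^5$. Its roots in $\F_7$ are $2$ and $3$, and it has no root in $\F_{11}$. So the Galois group is a subgroup of $A_5$ containing a $3$-cycle and a $5$-cycle.
\end{proof}

\begin{lem} \label{lines} Let $K$ be icosahedral. Then the cubic form $\Tr(\alpha^3)$ does not vanish identically on any two-dimensional $\Q$-subspace of $\{\alpha\in K\mid \Tr\alpha=0\}$.
\end{lem}

\begin{proof} Under the five embeddings of $K$, such a subspace would span a line $Z$ on the Clebsch surface $\sum z_i=\sum z_i^3=0$ in $\mathbb P^4$. It is classical that the $27$ lines of this surface are all defined over $\Q(\sqrt5)$, so $G_{\Q(\sqrt5)}$ preserves $Z$. This group acts on the spanning vectors by permuting their coordinates, and all even permutations occur. Hence $Z$ corresponds to a two-dimensional subrepresentation of the irreducible four-dimensional representation of $A_5$, which is absurd.
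\end{proof}

\section{Proof of Theorem \ref{t1}.} \label{main} In sections \ref{family} and \ref{points} we attach icosahedral fields to $\gg T^3$ points of a quadric. In section \ref{local} we determine their ramification and find that $\Delta_K\preccurlyeq T^{10}$. In section \ref{mult} we give two bounds for the number of points that lead to the same field. One of them yields part (a) of the theorem and the other part (b).

\subsection{The family.} \label{family} For parameters $s,d$ put
$$
h(x)=x^5-10sx^3+45(s^2-d)x ~,
$$
$$
m=9d-5s^2 ~,\qquad S=s(4s^4-15s^2d+15d^2) ~.
$$
We have $h'(x)=5\left((x^2-3s)^2-9d\right)$. So a root $\rho$ of $h'$ satisfies $\rho^2=3(s+t)$ with $t^2=d$, and then
\begin{equation} \label{crit}
h(\rho)^2=432(s+t)^3(2s-3t)^2=432(S+t^3m) ~,\qquad h''(\rho)=60\rho t ~.
\end{equation}
Given a further parameter $W$, define
$$
k=3(S+W) ~,\qquad f(x)=h(x)+12\sqrt k ~.
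$$
Since $h$ is odd, we have $f(\rho)f(-\rho)=144k-h(\rho)^2=432(W-t^3m)$. Consequently
\begin{equation} \label{disc}
\disc f=5^5\cdot 432^2\cdot(W^2-d^3m^2) ~.
\end{equation}
Multiplying the roots of $f$ by $\sqrt k$ gives the polynomial
$$
g(x)=x^5-10skx^3+45(s^2-d)k^2x+12k^3 ~,
$$
whose discriminant is $k^{10}\disc f$.

Now consider triples $P=(s,\beta,\mu)\in\Z\times\Z[\sqrt5]\times\Z[\sqrt5]\cong\Z^5$ on the quadric
\begin{equation} \label{Q}
\Nm\mu=9\Nm\beta-5s^2 ~.
\end{equation}
Put $d=\Nm\beta$, so that $m=\Nm\mu$, and define integers $W$ and $\delta$ by
$$
W+\delta\sqrt5=\mu^2\beta^3 ~.
$$
Then $W^2-d^3m^2=5\delta^2$. By (\ref{disc}) the polynomial $g=g_P\in\Z[x]$ has square discriminant. Replacing $P$ by $\lambda P$ multiplies the roots of $g$ by $\lambda^3$.

\subsection{Choice of points.} \label{points} The construction makes sense over each of the fields $\F=\F_7,\F_{11},\R$, with $\Z[\sqrt5]$ replaced by the algebra $\F[y]/(y^2-5)$. Over these fields every triple $(s,d,W)$ with $dm\ne0$ and $W^2-d^3m^2=5\delta^2$ for some $\delta\in\F$ comes from a point of (\ref{Q}). Indeed, the norm is surjective, so there are $\beta_0,\mu_0$ of norms $d,m$. Then $w=(W+\delta\sqrt5)\mu_0^{-2}\beta_0^{-3}$ has norm $1$, and we take $\beta=\beta_0w$ and $\mu=\mu_0w^{-1}$.

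Over $\F_7$ and $\F_{11}$ we use $(s,d,W)=(0,\frac13,\frac13)$. This is allowed because $-10$ is a square in both fields, and it gives $g=x^5-15x+12$. Over $\R$ we choose the parameters so that $f=x^5+x+1$ if $r=1$, and $f=x^5-5x^3+4x+1$ if $r=5$. These polynomials have positive discriminant, $r$ real roots, and $dm\neq0$.

By Lemmas \ref{quad} and \ref{group} there are $\gg T^3$ points $P\in[-T,T]^5$ on (\ref{Q}) for which $dmk\ne0$ and
$$
K_P=\Q[x]/(g_P)
$$
is an icosahedral field with $r$ real places. For these points $d,m\ll T^2$ and $k\ll T^5$, so the roots of $f$ are algebraic integers of absolute value $O(T^{1/2})$.

Let $G=G_P$ be the product of $\gcd(s,d)$ and the contents of $\beta$ and $\mu$. We call one of the above points {\it good} if $G\le T^{3\eta}$. If $P$ is not good, there is an integer $e>T^\eta$ such that $e\mid\gcd(s,d)$, or $e^2\mid d$, or $e^2\mid m$. This leaves $O(T^{3-\eta})$ possibilities for $(s,d)$. Each pair $(s,d)$ comes from $O(T^\e)$ points, as it determines the norms of $\beta$ and $\mu$. Taking $\e<\eta$, we see that there are $\gg T^3$ good points.

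\subsection{Ramification.} \label{local} Let $P$ be good and $K=K_P$. Write $k=Dy^2$ with $D$ squarefree, possibly negative, and take $\sqrt k=y\sqrt D$. Let $\alpha=\alpha_P\in K$ be the root of $g$ divided by $y$. If $\iota_1,\ldots,\iota_5$ are the embeddings of $K$, the entries of the vector
$$
x(\alpha)=\left(\iota_i(\alpha)/\sqrt D\right)_{1\le i\le 5}
$$
are the roots of $f$. As $f$ has no terms of degree $4$ or $2$, we have $\Tr\alpha=\Tr\alpha^3=0$.

Let $p\nmid 30G$. Fix a prime $\Pp$ of $\overline\Q$ above $p$, and let $\bar x$ be the reduction of $x(\alpha)$ mod $\Pp$. Its entries have sum zero, and $\bar x\ne0$ because $p\nmid\gcd(s,d)$. Let $\sigma$ generate the inertia group of $\Pp$ in $\Gal(L(\sqrt D)/\Q)$, and let $\pi\in A_5$ be the permutation that it induces on the embeddings. Since $\sigma$ acts trivially on residues, we have
\begin{equation} \label{sign}
\bar x_{\pi(i)}=-\bar x_i\quad\mbox{if }p\mid D ~,\qquad \bar x_{\pi(i)}=\bar x_i\quad\mbox{if }p\nmid D ~.
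\end{equation}

\begin{lem} \label{ram} Let $p\nmid 30G$.

(a) If $p\nmid k$ then $p$ is unramified in $K$.

(b) If $p\mid D$ then $\pi$ has order $2$, and $\bar x$ lies in a two-dimensional subspace depending only on $\pi$.

(c) If $p\nmid D$ and $p$ ramifies in $K$, then $\pi$ has order $2$ or $3$, and $\bar x$ is a multiple of a vector $(e_i)$ which depends only on $\pi$ and satisfies $\sum e_i^3=0$.
\end{lem}

\begin{proof} (a) We work mod $\Pp$. Suppose that $\rho$ is a multiple root of $f$. Since $h$ is odd and $k\ne0$, we have $\rho\ne0$, and $-\rho$ is not a root. With $t$ as in (\ref{crit}) we get $W=t^3m$. If there is a second multiple root, it belongs to $-t$. If $\rho$ has multiplicity at least $3$, then $t=0$. In both cases $W=0$ and $dm=0$, hence $\delta=0$. Thus $p$ divides $\mu^2\beta^3$ in $\Z[\sqrt5]$.

The ring $\Z[\sqrt5]/(p)$ is reduced. So if $p\nmid m$ then $p\mid\beta$, and if $p\nmid d$ then $p\mid\mu$. If $p$ divides both $d$ and $m$, it divides $s$. Each possibility contradicts $p\nmid G$.

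Therefore $\bar x$ has at least four different entries. By (\ref{sign}) the even permutation $\pi$ moves at most two indices, so it is trivial.
\smallskip

(b) By (\ref{sign}) the order of $\pi$ is even. So $\pi$ is a double transposition, and its $(-1)$-eigenspace has dimension $2$.
\smallskip

(c) By (a) we have $p\mid k$. So $f$ is odd mod $\Pp$, and the multiset of entries of $\bar x$ is stable under negation. If $\pi$ had order $5$, the entries would be equal and hence zero. If $\pi=(12)(34)$ then $\bar x=(a,a,b,b,c)$, and the symmetry forces $\bar x=(a,a,-a,-a,0)$. If $\pi=(123)$ then $\bar x=(a,a,a,b,c)$, and the symmetry forces $\bar x=(0,0,0,b,-b)$.
\end{proof}

Let $R=R_P$ be the product of the primes $p\nmid30G$ that ramify in $K$. By the lemma, $R\mid k$ and $R^2\le\Delta_K\ll G^4R^2$. Thus
\begin{equation} \label{size}
\Delta_K\preccurlyeq R^2\ll T^{10} ~.
\end{equation}
Call $(K,D,R)$ the {\it type} of $P$, where $K$ is taken up to isomorphism. The number $R$ divides $\Delta_K$. By Lemma \ref{ram}(b), $|D|$ is a divisor of $R$ times an integer not exceeding $30G$. So a given field occurs in $\preccurlyeq1$ types.

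\subsection{Points giving the same field.} \label{mult}

\begin{prop} \label{p2} The number of good points of a given type $(K,D,R)$ is
\begin{equation} \label{m1}
\preccurlyeq\ 1+T^{3/2}R^{-1/2} ~,
\end{equation}
and it is also
\begin{equation} \label{m2}
\preccurlyeq\ T^{1/3}+(T^2/R)^{7/12} ~.
\end{equation}
\end{prop}

\begin{proof} Identify all the fields $K_P$ with $K$, and use the same $\sqrt D$, $\Pp$ and $\sigma$ for all points. Let $\Lambda$ be the set of $\alpha\in K$ of trace zero for which the entries of $x(\alpha)$ are algebraic integers. If $\mathcal O^0$ is the lattice of integers of $K$ of trace zero, then $D\mathcal O^0\subset\Lambda\subset\mathcal O^0$, so $\Lambda$ is a lattice of rank $4$. Give it the Euclidean norm $\|\alpha\|=(\sum|x_i(\alpha)|^2)^{1/2}$. A non-zero $\alpha\in\Lambda$ has $\|\alpha\|\ge1$, since $\alpha^2/D$ is a non-zero algebraic integer.

Write $\alpha_P=j\alpha$ with $j\ge1$ and $\alpha$ primitive in $\Lambda$. The coefficients of $f$ show that $j^2\mid10s$ and $j^4\mid45(s^2-d)$, whence $j\mid90\gcd(s,d)$. So $j\preccurlyeq1$, and $j$ is prime to $R$. As $\alpha_P$ determines $s$ and $d$, each $\alpha$ arises from $\preccurlyeq1$ points.

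It therefore suffices to bound the size of the set $\mathcal A$ of these primitive vectors. Every $\alpha\in\mathcal A$ satisfies $\|\alpha\|\ll T^{1/2}$ and $\Tr\alpha^3=0$, as well as the linear conditions of Lemma \ref{ram}(b), (c) at the primes dividing $R$.
\medskip

{\it Proof of (\ref{m1}).} Define a symmetric trilinear form on $\Lambda$ by
$$
\Phi(\alpha,\alpha',\alpha'')=\frac{\Tr(\alpha\alpha'\alpha'')}{D^2}=\frac1{\sqrt D}\sum_i x_i(\alpha)x_i(\alpha')x_i(\alpha'') ~.
$$
The trace is a rational integer whose square is divisible by $D^3$. As $D$ is squarefree, $\Phi$ takes values in $\Z$.

Put $E=R/\gcd(R,D)$. For $\alpha,\alpha'\in\mathcal A$, Lemma \ref{ram}(c) shows that $E$ divides $\Phi(\alpha,\alpha,\alpha')$. Moreover,
$$
\frac{|\Phi(\alpha,\alpha,\alpha')|}{E}\ll\frac{T^{3/2}}{|D|^{1/2}E}\le T^{3/2}R^{-1/2} ~.
$$
Choose a prime $\ell\nmid30D\Delta_K$ such that $\ell^2$ exceeds all these quotients. Only $O(\log T)$ primes are excluded, so we can arrange that $\ell^2\preccurlyeq1+T^{3/2}R^{-1/2}$.

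Suppose that $\alpha,\alpha'\in\mathcal A$ are proportional mod $\ell$, say $\alpha'=a\alpha+\ell\gamma$ with $\gamma\in\Lambda$ and $\ell\nmid a$. Expanding the equation $\Phi(\alpha',\alpha',\alpha')=0$ gives
$$
3a^2\ell\,\Phi(\alpha,\alpha,\gamma)\equiv0\pmod{\ell^2} ~.
$$
Hence $\Phi(\alpha,\alpha,\alpha')=\ell\,\Phi(\alpha,\alpha,\gamma)$ is divisible by $\ell^2$. It is then divisible by $E\ell^2$, and so it is zero. By symmetry $\Phi(\alpha,\alpha',\alpha')=0$. Thus the cubic form vanishes on the span of $\alpha$ and $\alpha'$, and Lemma \ref{lines} gives $\alpha'=\pm\alpha$.

So at most two elements of $\mathcal A$ reduce to any given point of the projective space of $\Lambda/\ell\Lambda$. These points lie on a cubic surface: as $\ell\nmid30D\Delta_K$, the cubic form becomes over $\overline\F_\ell$ a non-zero multiple of $\sum z_i^3$ on the hyperplane $\sum z_i=0$, and so is not identically zero. The surface has $O(\ell^2)$ points over $\F_\ell$, which proves (\ref{m1}).
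\medskip

{\it Proof of (\ref{m2}).} We use two results which are uniform in the coefficients of the curve. A ternary cubic form that is irreducible over $\Q$ has $O(B^{2/3+\e})$ primitive zeros in $[-B,B]^3$, by \cite{hb}, Theorem 3. A cubic polynomial in two variables that is irreducible over $\Q$ has $O(B^{1/3+\e})$ integral zeros in $[-B,B]^2$. The latter is proved in \cite{bp} for absolutely irreducible curves; in the remaining case there are $O(1)$ rational zeros.

By Lemma \ref{lines}, our cubic form has at most three projective zeros on any rational two-dimensional subspace. Its restriction to any rational three-dimensional subspace has no linear factor over $\Q$, and so is irreducible over $\Q$.

Let $\Lambda_0$ be the lattice generated by $\mathcal A$, and let $b_1,\ldots,b_q$ be a Minkowski-reduced basis of it. Then $1\le\|b_1\|\le\cdots\le\|b_q\|\ll T^{1/2}$. The coordinates $z_i$ of an element of $\mathcal A$ satisfy $z_i\ll B_i:=T^{1/2}/\|b_i\|$. If $q\le3$, the preceding remarks give $\#\mathcal A\ll T^{1/3+\e}$.

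Suppose that $q=4$. The bilinear form $\sum x_i(\alpha)x_i(\alpha')=\Tr(\alpha\alpha')/D$ is integral and non-degenerate on $\Lambda_0$. By Lemma \ref{ram}(b), (c), its rank modulo each prime dividing $R$ is at most $2$. So $R^2$ divides its determinant. Hence $\prod\|b_i\|\gg R$, that is,
$$
B_1B_2B_3B_4\ll T^2/R ~.
$$
There are $O(1)$ elements of $\mathcal A$ with $z_3=z_4=0$. For each of the $O(B_3B_4)$ other values of $(z_3,z_4)$, the cubic form becomes an irreducible cubic polynomial in $z_1,z_2$. Therefore
$$
\#\mathcal A\ll T^\e B_1^{1/3}B_3B_4\le T^\e(B_1B_2B_3B_4)^{7/12} ~,
$$
where the last inequality holds because $(B_3B_4)^{5/12}\le B_2^{5/6}\le B_1^{1/4}B_2^{7/12}$. This proves (\ref{m2}).
\end{proof}

\subsection{End of proof.} Let $K_1,\ldots,K_n$ be the different fields attached to good points, numbered so that their discriminants satisfy $\Delta_1\le\cdots\le\Delta_n$. There are $\gg T^3$ good points, and each field occurs in $\preccurlyeq 1$ types. So (\ref{size}) and Proposition \ref{p2} give $\Delta_n\preccurlyeq T^{10}$ and
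\begin{equation} \label{e1}
T^3\preccurlyeq n+T^{3/2}\sum_{i\le n}\Delta_i^{-1/4} ~,
\end{equation}
\begin{equation} \label{e2}
T^3\preccurlyeq nT^{1/3}+T^{7/6}\sum_{i\le n}\Delta_i^{-7/24} ~.
\end{equation}
Given a large $X$, we take $T=X^{1/10-c\eta}$, where the absolute constant $c$ is large enough to ensure that $\Delta_n\le X$. Then $N_r(X)\ge n$.

By \cite{bha} there are $O(Y)$ quintic fields of absolute discriminant at most $Y$, so $\Delta_i\gg i$. Now (\ref{e2}) gives $T^3\preccurlyeq nT^{1/3}+T^{7/6}n^{17/24}$, and hence
$$
n\succcurlyeq\min\{T^{8/3},T^{44/17}\}=T^{44/17} ~.
$$
As $\eta$ is arbitrary, this proves part (a).

Suppose next that $N_r(Y)\ll Y^{1/2+\e}$ for every $\e>0$. Then $\Delta_i\gg i^{2-\eta}$, and (\ref{e1}) gives $T^3\preccurlyeq n+T^{3/2}n^{1/2}$. So $n\succcurlyeq T^3$, and $N_r(X)\gg X^{3/10-\e}$ for all large $X$. If the supposition is false, then $N_r(X)>X^{1/2}$ for arbitrarily large $X$. The upper limit in part (b) is at least $3/10$ in either case, and Theorem \ref{t1} is proved.

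\section{Proof of Theorem \ref{t2}.} \label{level} Here it pays to use inertia groups of order $5$. Such a prime $p$ contributes $p^4$ to the discriminant, but it contributes only $p$ to the level if $p\equiv1\pmod5$. We enforce this congruence by means of a second quadric.

\subsection{The family.} For integers $u,v$ put $n=v^4-5u^2$ and
\begin{equation} \label{tri}
f(x)=x^5-5nx+4nv ~.
\end{equation}
Then
$$
\disc f=2^8\cdot5^5\cdot n^4(v^4-n)=2^8\cdot 5^6\cdot n^4u^2 ~.
$$
This is the classical family of quintic trinomials with square discriminant, cf. for example \cite{goi}.

Let $\zeta$ be a primitive fifth root of unity. For $\xi\in\Z[\zeta]$ write $2\xi\bar\xi=A(\xi)+B(\xi)\sqrt5$, where $A$ and $B$ are integral quadratic forms and $A$ is positive definite. We consider the quadric
$$
A(\xi)=v^2 ~,
$$
which has real points and is non-singular away from $2$ and $5$, and we put $u=B(\xi)$. For a non-zero integral point with coordinates at most $T$ we have $v\neq 0$, $|u|\le T^2$, and
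$$
0<n=4N_{\Q(\zeta)/\Q}(\xi)\le T^4 ~.
$$

The polynomial (\ref{tri}) reduces to $x^5-15x+12$ for $(u,v)\equiv(1,1)$ mod $7$, and for $(u,v)\equiv(2,1)$ mod $11$. Both pairs come from points of the quadric, since $v^2+u\sqrt5$ is a unit at the prime in question and $\Q(\zeta)/\Q(\sqrt5)$ is unramified there. By Lemmas \ref{quad} and \ref{group} there are $\gg T^3$ points for which $f$ defines an icosahedral field $K$. As $f'$ has only two real roots, $K$ has one real place.

Given $(u,v)$, there are $O(T^\e)$ possibilities for the ideal $(\xi)$. This ideal and $\xi\bar\xi$ together determine $\xi$ up to a root of unity. So we obtain $\gg T^{3-\e}$ different pairs $(u,v)$.

\subsection{The level.} Let $p>5$, and suppose first that $p\nmid n$. A multiple root $\rho$ of $f$ mod $p$ satisfies $\rho^4=n$, hence $\rho=v$, and then $f''(\rho)=20\rho^3\ne0$. So $f$ has at least four different roots mod $p$. An element of inertia therefore moves at most two roots. Being even, it is trivial, and $p$ is unramified.

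Suppose next that $p$ divides $n$ exactly once. Then $p\nmid v$, since otherwise $p\mid u$ and $p^2\mid n$. So $f$ is an Eisenstein polynomial at $p$, and the inertia group has order $5$. Also, $\xi$ is divisible by a prime of $\Q(\zeta)$ of norm $p$, so that $p\equiv1\pmod5$. Frobenius then centralizes the inertia group, and the decomposition group is cyclic of order $5$.

Thus, in the notation of Proposition \ref{lift}, we have $p^{n_p}\mid n$ for every ramified $p>5$. It follows that $L$ is cut out by a newform of weight one and level $O(T^4)$.

\subsection{End of proof.} We first discard the pairs for which $w^2\mid n$ for some $w>T^\eta$. Each value of $n$ comes from $O(T^\e)$ pairs, because $n=\Nm(v^2+u\sqrt5)$. So the range $w>T^{6/5}$ accounts for $O(T^{14/5+\e})$ pairs.

For given $v$ and $w$, the congruence $5u^2\equiv v^4\pmod{w^2}$ has $O(w^\e\gcd(w,v^2))$ solutions mod $w^2$. Furthermore,
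$$
\sum_{1\le v\le T}\gcd(w,v^2)\le\sum_{e\mid w}e\cdot\frac T{\sqrt e}\ll Tw^{1/2+\e} ~.
$$
So the range $T^\eta<w\le T^{6/5}$ accounts for
$$
\ll\sum_w T^{1+\e}w^{1/2}\left(\frac{T^2}{w^2}+1\right)\ll T^{3-\eta/2+\e}+T^{14/5+\e}
$$
pairs. If $\e$ is small compared with $\eta$, then $\gg T^{3-\e}$ pairs remain.

For one of these pairs write $n=n_1n_2$, where $n_1$ is the product of the primes $p>5$ that divide $n$ exactly once. Then $n_2\le30T^{3\eta}$. We have seen that $n_1$ divides $\Delta_K$, which has size $T^{O(1)}$. So a given field arises from $\preccurlyeq1$ values of $n$, and hence from $\preccurlyeq1$ pairs.

We have thus found $\succcurlyeq T^3$ different fields, each cut out by a newform of level $O(T^4)$. Twisting does not change the projective representation. Taking $T$ to be a small constant multiple of $X^{1/4}$ proves Theorem \ref{t2}. Corollary \ref{c1} follows from the last assertion of Proposition \ref{lift}.

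\section{Additional remarks.} \label{rem}

\subsection{} By (\ref{m1}), a type with $R\ge T^3$ contains only $\preccurlyeq1$ good points. The bound $N_r(X)\gg X^{3/10-\e}$ would therefore hold for all large $X$ if the squarefree part of $k$ exceeded $T^{3-\e}$ for a positive proportion of the points of section \ref{points}. Since $k$ is a quintic form, this is to be expected. We have not been able to prove it, and this accounts for the difference between the two parts of Theorem \ref{t1}.

\subsection{} Each of our families has about $T^3$ members, with discriminants bounded by about $T^{10}$ in the first case and levels bounded by about $T^4$ in the second. The exponents $3/10$ and $3/4$ are thus the ones obtained when essentially all members give different fields. The conjectured lower bounds, with exponents $1/2$ and $1$, remain open.

\end{document}
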